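\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}[1]{\left\lVert#1\right\rVert}
\newcommand{\mix}[2]{L^{#1}_{x_j}L^{#2}_{\widehat{x}_j}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}

\title{A short proof of eigenvalue bounds\\ for non-selfadjoint Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Ancona, Fanelli and Schiavone showed that, in dimension $n\ge2$, the eigenvalues of a massive Dirac operator with a non-Hermitian potential stay in two disks, as long as the potential is small in the norms $\mix{1}{\infty}$, $j=1,\dots,n$. For zero mass there are no eigenvalues and the spectrum is $\R$. We give a short, self-contained proof of both statements, embedded eigenvalues included, with the explicit smallness threshold $2/(3n)$.

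The idea is to split the free resolvent by the rational partition of unity $\xi_j^2/|\xi|^2$. The uniform resolvent estimate then reduces to a bound for a difference of two exponentials.
\end{abstract}

{\footnotesize\noindent
\textbf{Keywords:} Dirac operator, complex potential, resolvent estimate, Riesz transform.\\
\textbf{MSC2020:} 35P15, 47A10, 81Q12.\par}

\section{Introduction}

When a potential is not Hermitian, the min-max principle gives no information on eigenvalues. The usual substitute is the Birman--Schwinger principle, which turns a bound on the free resolvent into a region containing the point spectrum. Most of the effort then goes into making that bound uniform up to the continuous spectrum.

This paper is about a case where very little effort is needed. Let $n\ge2$, $m\ge0$, $N=2^{\lceil n/2\rceil}$, and consider in $L^2(\R^n;\C^N)$ the operators
\[
\D_V=\D_0+V,\qquad \D_0=-i\sum_{j=1}^n\alpha_j\partial_j+m\alpha_0 .
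\]
Here $\alpha_0,\dots,\alpha_n$ are Hermitian matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{j,k}I$, and $V\colon\R^n\to\C^{N\times N}$ is measurable, with no symmetry assumed. The free operator is selfadjoint on $H^1$, its square is $-\Delta+m^2$, and its spectrum is $(-\infty,-m]\cup[m,\infty)$. The sum $\D_V$ is Kato's closed extension \cite{Kato66}, which we construct in Section~\ref{sec3}.

For Schr\"odinger operators, the scheme just described was carried out by Abramov, Aslanyan and Davies \cite{AAD01} on the line and by Frank \cite{Fra11} in higher dimensions. For the Dirac operator on the line, Cuenin, Laptev and Tretter \cite{CLT14} used the explicit resolvent kernel to confine the non-embedded eigenvalues to two disks when $\n{V}_{L^1}<1$.

The extension to $n\ge2$ is due to D'Ancona, Fanelli and Schiavone \cite{DFS}. With the mixed norm $\n{V}_Y$ defined in \eqref{Y} below, they proved that there is $C_0>0$ with the following property. If $m>0$ and $\n{V}_Y<C_0$, all eigenvalues of $\D_V$ lie in the two disks \eqref{disks} with parameter
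\begin{equation}\label{DFSpar}
\V=\left[\frac{(n+1)C_0}{\n{V}_Y}-n\right]^2 .
\end{equation}
If $m=0$, the same condition excludes eigenvalues, and both the spectrum and the essential spectrum equal $\R$. The constant $C_0$ is not computed. The resolvent estimate behind these results is obtained by smooth frequency cutoffs, a flattening of the characteristic sphere, and a separate study of three outer regions, one of them by contour integration. Enclosures of the same shape were later derived from known resolvent estimates, for dyadic norms in \cite{DFKS} and for radial Lorentz norms in \cite{MS}. The operator-theoretic part of the method was systematized by Hansmann and Krej\v{c}i\v{r}\'{\i}k \cite{HK}.

Our aim is to prove the theorems of \cite{DFS} as one does on the line, by reading the estimate off an explicit kernel. We first fix some notation.

\begin{notations}
We write $\sigma(H)$, $\sigma_p(H)$, $\rho(H)$ for the spectrum, point spectrum and resolvent set of $H$, and $R_H(z)=(H-z)^{-1}$. As in \cite{DFS}, the essential spectrum $\sigma_e(H)$ consists of those $z$ for which $H-z$ is not Fredholm. The symbol $\n{\cdot}$ without subscript is the norm of $L^2=L^2(\R^n;\C^N)$, or of an operator on it, and $|M|$ is the operator norm of a matrix $M$.

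Deleting $x_j$ from $x\in\R^n$ leaves $\widehat{x}_j\in\R^{n-1}$. The norm of $\mix{p}{q}$ is taken first in $\widehat{x}_j$ and then in $x_j$. We set
\begin{equation}\label{Y}
v_j(x_j):=\operatorname*{ess\,sup}_{\widehat{x}_j}|V(x)|,
\qquad
\n{V}_Y:=\max_{j}\n{v_j}_{L^1(\R)}=\max_j\n{V}_{\mix{1}{\infty}},
\end{equation}
and assume throughout that $0<\n{V}_Y<\infty$. Finally, let
\[
\kappa(z):=\frac{\max\{|z+m|,|z-m|\}}{|z^2-m^2|^{1/2}}
=\max\left\{\left|\frac{z+m}{z-m}\right|,\left|\frac{z-m}{z+m}\right|\right\}^{1/2},
\]
with $\kappa(\pm m)=\infty$ if $m>0$, and $\kappa\equiv1$ if $m=0$. In both cases $\kappa\colon\C\to[1,\infty]$ is continuous.
\end{notations}

We prove the two theorems of \cite{DFS} in the following explicit form.

\begin{theorem}\label{thm1}
Let $m>0$ and $\n{V}_Y<\frac{2}{3n}$. Then each eigenvalue $z$ of $\D_V$ belongs to one of the two closed disks
\begin{equation}\label{disks}
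\left|z\mp m\,\frac{\V^2+1}{\V^2-1}\right|\le m\,\frac{2\V}{\V^2-1},
\end{equation}
where
\begin{equation}\label{par}
\V=\left[\frac{1}{n\n{V}_Y}-\frac12\right]^2>1 .
\end{equation}
In particular, if $\n{V}_Y<C_0:=\frac{1}{n(n+1)}$, the same is true with $\V$ given by \eqref{DFSpar}.
\end{theorem}

\begin{theorem}\label{thm2}
Let $m=0$ and $\n{V}_Y<\frac{2}{3n}$. Then $\sigma_p(\D_V)=\varnothing$ and $\sigma(\D_V)=\sigma_e(\D_V)=\R$.
\end{theorem}

\begin{remark}
The simplification lies in estimate \eqref{est0} of Section~\ref{sec2}, whose proof is one partial fraction decomposition and one elementary integral. It replaces the whole frequency analysis of \cite[Section~2]{DFS}. The partition of unity behind it is the familiar identity for the squares of the Riesz transforms, but we have not seen it used for this purpose.

The other ingredients are known. The overall strategy, including the use of one piece of the resolvent for each coordinate, is that of \cite{DFS}. The reduction to one variable by a partial Fourier transform, and the derivative estimate \eqref{est1} which it gives, are essentially classical; see Agmon \cite[Appendix~A]{Agm75} and, for the evolution equation, Kenig, Ponce and Vega \cite{KPV93}. Closely related mixed-norm estimates for the Helmholtz equation are due to Sylvester \cite{Syl09} and to Bl{\aa}sten and Sylvester \cite{BS17}, who also work with frequency cutoffs. Section~\ref{sec3} is a concrete version of arguments from \cite{Kato66,HK}; for embedded eigenvalues see also \cite{FS17}. In Section~\ref{sec4}, a standard Weyl sequence takes the place of the Bessel function asymptotics and the compactness argument of \cite{DFS}.

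All of these steps are proved below. The deepest facts we quote are Plancherel's theorem and the Sobolev embedding $H^{1/2}(\R^n)\hookrightarrow L^{2n/(n-1)}(\R^n)$.
\end{remark}

\begin{remark}
Our threshold can be compared with the explicit one of \cite{DFKS}. There the potential is measured by $\sum_{k\in\mathbb{Z}}c_k$, where $c_k$ is the essential supremum of $|x||V(x)|$ on the shell $2^{k-1}\le|x|<2^k$. On this shell $|V|\le2^{1-k}c_k$ and $|x_j|<2^k$, so $\n{V}_Y\le4\sum_kc_k$. For $n=3$ our theorems therefore apply when $\sum_kc_k<1/18$, while the value in \cite{DFKS} is about $6\cdot10^{-5}$. We do not claim that $2/(3n)$ is optimal.
\end{remark}

\section{Uniform resolvent estimates}\label{sec2}

For $j=1,\dots,n$, let $P_j$ be the Fourier multiplier on $L^2$ with symbol $\xi_j^2/|\xi|^2$. Then
\begin{equation}\label{sum}
P_1+\dots+P_n=I ,
\end{equation}
and we have the following two estimates.

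\begin{lemma}\label{lem1}
Let $\zeta\in\C\setminus[0,\infty)$, $j\in\{1,\dots,n\}$ and $f\in L^2\cap\mix{1}{2}$. Then
\begin{align}
\n{\partial_jR_{-\Delta}(\zeta)f}_{\mix{\infty}{2}}&\le\tfrac12\n{f}_{\mix{1}{2}},\label{est1}\\
\n{P_jR_{-\Delta}(\zeta)f}_{\mix{\infty}{2}}&\le|\zeta|^{-1/2}\n{f}_{\mix{1}{2}}.\label{est0}
\end{align}
\end{lemma}

\begin{lemma}\label{lem2}
Let $z\in\rho(\D_0)$. Then $R_{\D_0}(z)=T_1+\dots+T_n$, where each $T_j$ is bounded on $L^2$ and
\[
\n{T_jf}_{\mix{\infty}{2}}\le\left(\tfrac12+\kappa(z)\right)\n{f}_{\mix{1}{2}},
\qquad f\in L^2\cap\mix{1}{2}.
\]
\end{lemma}

\begin{remark}
Here is the reason for the choice of $P_j$. At fixed $\widehat{\xi}_j$, the operator $R_{-\Delta}(\zeta)$ is a convolution in $x_j$ with $e^{-b|x_j|}/(2b)$, where $b^2=|\widehat{\xi}_j|^2-\zeta$. The only obstacle to a uniform bound is the denominator $b$. Since $\xi_j^2=-b^2$ at the poles of the symbol, a factor $\xi_j^2$ cancels this denominator, and there is no need to cut away the frequencies where it is small.
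\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem1}]
Write $t=x_j$, $\tau=\xi_j$, $\eta=\widehat{\xi}_j$, and let $\widetilde f(t,\eta)$ be the unitary Fourier transform of $f$ in $\widehat{x}_j$. For $\eta\ne0$ put
\[
a=|\eta|,\qquad b=\sqrt{a^2-\zeta},\qquad \Re b>0 .
\]
The symbols of $\partial_jR_{-\Delta}(\zeta)$ and $P_jR_{-\Delta}(\zeta)$ are, respectively,
\[
\frac{i\tau}{\tau^2+b^2},
\qquad
\frac{\tau^2}{(\tau^2+a^2)(\tau^2+b^2)}
=\frac{1}{a^2-b^2}\left(\frac{a^2}{\tau^2+a^2}-\frac{b^2}{\tau^2+b^2}\right).
\]
For $\Re c>0$, the multiplier $(\tau^2+c^2)^{-1}$ acts on $L^2(\R)$ as convolution with $e^{-c|t|}/(2c)$. Hence, for almost every $\eta$, our two operators act on $\widetilde f(\cdot,\eta)$ as convolutions with the integrable kernels
\[
k_1(t)=-\frac{\sgn t}{2}\,e^{-b|t|},
\qquad
k_2(t)=\frac{ae^{-a|t|}-be^{-b|t|}}{2(a^2-b^2)} .
\]
Clearly $|k_1|\le\frac12$. The kernel $k_2$ is even, and for $t\ge0$
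\[
k_2(t)=\frac{1}{2(a+b)}\left(e^{-bt}-\int_0^t ae^{-as}\,e^{-b(t-s)}\,ds\right),
\]
as one checks by computing the integral. Both terms in the parentheses have modulus at most $1$, because $\Re b>0$ and $\int_0^\infty ae^{-as}ds=1$. Moreover $|a+b|\ge|a-b|$, so that $|a+b|^2\ge|a^2-b^2|=|\zeta|$. Thus $|k_2|\le|\zeta|^{-1/2}$.

Now let $T$ be either operator and $K$ the bound just found for its kernel, which does not depend on $\eta$. By Plancherel's theorem and Minkowski's inequality, for almost every $t$,
\[
\n{Tf(t,\cdot)}_{L^2(\R^{n-1})}
\le K\n{\int_\R|\widetilde f(s,\cdot)|\,ds}_{L^2(\R^{n-1})}
\le K\n{f}_{\mix{1}{2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
The number $\zeta=z^2-m^2$ is not in $[0,\infty)$, and $(\D_0-z)(\D_0+z)=-\Delta-\zeta$. Inserting \eqref{sum} in the term of order zero only, we get
\[
R_{\D_0}(z)=(\D_0+z)R_{-\Delta}(\zeta)=\sum_{j=1}^nT_j,
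\]
where
\[
T_j:=\big[-i\alpha_j\partial_j+(m\alpha_0+z)P_j\big]R_{-\Delta}(\zeta).
\]
Since $|\alpha_j|=1$ and $|m\alpha_0+z|=\max_\pm|z\pm m|=\kappa(z)|\zeta|^{1/2}$, the claim follows from Lemma~\ref{lem1}.
\end{proof}

\section{The Birman--Schwinger principle}\label{sec3}

We now define $\D_V$ and turn Lemma~\ref{lem2} into a condition on its eigenvalues. From the pointwise polar decomposition $V=UW$, $W=(V^*V)^{1/2}$, we obtain $V=B^*A$ with $A=W^{1/2}$ and $B=W^{1/2}U^*$. Almost everywhere,
\begin{equation}\label{AB}
|A(x)|^2=|B(x)|^2=|V(x)|\le v_j(x_j),\qquad j=1,\dots,n .
\end{equation}
Multiplying these $n$ inequalities and integrating gives $\n{V}_{L^n}\le\n{V}_Y$, so $|A|,|B|\in L^{2n}$. By H\"older's inequality and the Sobolev embedding, multiplication by $A$ or $B$ is bounded from $H^{1/2}$ to $L^2$. By duality, multiplication by $B^*$ is bounded from $L^2$ to $H^{-1/2}$. Therefore $\D_0+V\colon H^{1/2}\to H^{-1/2}$ is bounded, and we let $\D_V$ be its restriction to
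\[
\dom(\D_V)=\{\psi\in H^{1/2}\colon(\D_0+V)\psi\in L^2\}.
\]
This domain contains $C_0^\infty$, since $|V|\in L^n\subset L^2_{\mathrm{loc}}$.

For $z\in\rho(\D_0)$, the map $\D_0-z\colon H^{1/2}\to H^{-1/2}$ is an isomorphism, because it is one from $H^1$ to $L^2$ and commutes with $(1-\Delta)^{1/4}$. We still call its inverse $R_{\D_0}(z)$. Then
\[
Q(z):=AR_{\D_0}(z)B^*\colon L^2\to L^2
\]
is a product of three bounded operators.

\begin{lemma}[Birman--Schwinger operator]\label{lem3}
For $z\in\C$ set
\[
\Lambda(z):=n\left(\tfrac12+\kappa(z)\right)\n{V}_Y .
\]
Then $\n{Q(z)}\le\Lambda(z)$ for all $z\in\rho(\D_0)$.
\end{lemma}

\begin{proof}
By \eqref{AB} and H\"older's inequality in $x_j$,
\[
\n{Ag}\le\n{V}_Y^{1/2}\n{g}_{\mix{\infty}{2}},
\qquad
\n{B^*\varphi}_{\mix{1}{2}}\le\n{V}_Y^{1/2}\n{\varphi}.
\]
If $\varphi\in C_0^\infty$, then also $B^*\varphi\in L^2$, and Lemma~\ref{lem2} yields
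\[
\n{Q(z)\varphi}\le\sum_{j=1}^n\n{AT_jB^*\varphi}\le\Lambda(z)\n{\varphi}.
\]
Such $\varphi$ are dense in $L^2$.
\end{proof}

\begin{lemma}[Resolvent formula]\label{lem4}
Let $z\in\rho(\D_0)$ be such that $1+Q(z)$ is invertible, as is the case when $\Lambda(z)<1$. Then $\D_V$ is closed, $z\in\rho(\D_V)$, and
\begin{equation}\label{res}
R_{\D_V}(z)=R_{\D_0}(z)-R_{\D_0}(z)B^*(1+Q(z))^{-1}AR_{\D_0}(z).
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R_{\D_0}(z)$, $Q=Q(z)$ and $L=\D_0-z+B^*A$. The right-hand side of \eqref{res} is a bounded map $S\colon H^{-1/2}\to H^{1/2}$. From $LRB^*=B^*(1+Q)$ and $ARL=(1+Q)A$ we get
\[
LS=LR-B^*AR=I,\qquad SL=RL-RB^*A=I .
\]
So the restriction of $S$ to $L^2$ is a bounded inverse of $\D_V-z$.
\end{proof}

If $\n{V}_Y<\frac{2}{3n}$, then $\Lambda(i)=\frac{3n}{2}\n{V}_Y<1$, so the lemma applies at $z=i$. In \cite{DFS}, following \cite{Kato66}, the perturbed operator is defined by taking \eqref{res} as its resolvent at one point where $1+Q(z)$ is invertible. There $R_{\D_0}(z)B^*$ and $Q(z)$ denote the closures of the products formed in $L^2$. These are bounded and agree with our operators on $C_0^\infty$, hence everywhere. Thus our $\D_V$ is exactly the operator of \cite{DFS}.

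\begin{lemma}[Birman--Schwinger principle]\label{lem5}
Every eigenvalue $z\in\C$ of $\D_V$ satisfies $\Lambda(z)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(z)<1$ and $\D_V\psi=z\psi$; we show that $\psi=0$. By Lemma~\ref{lem4} we may assume that $z$ is real. For $\e>0$, apply $R_{\D_0}(z+i\e)$ to the equation $(\D_0-z-i\e)\psi+B^*A\psi=-i\e\psi$. This gives
\begin{equation}\label{eps}
\psi+R_{\D_0}(z+i\e)B^*A\psi=r_\e,
\qquad r_\e:=-i\e R_{\D_0}(z+i\e)\psi .
\end{equation}
The symbol $M(\xi)$ of $\D_0$ is Hermitian, with eigenvalues $\pm(|\xi|^2+m^2)^{1/2}$. Hence the matrix $\e(M(\xi)-z-i\e)^{-1}$ has norm at most $1$, and it tends to zero as $\e\to0$ outside the null set $\{|\xi|^2=z^2-m^2\}$. By dominated convergence, $r_\e\to0$ in $H^{1/2}$.

Applying $A$ to \eqref{eps} we find $(1+Q(z+i\e))A\psi=Ar_\e$, and so, by Lemma~\ref{lem3},
\[
\big(1-\Lambda(z+i\e)\big)\n{A\psi}\le\n{Ar_\e}\to0 .
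\]
Since $\Lambda(z+i\e)\to\Lambda(z)<1$, we conclude that $A\psi=0$. Now \eqref{eps} reads $\psi=r_\e$, and letting $\e\to0$ gives $\psi=0$.
\end{proof}

\section{Proof of the Theorems}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $z$ be an eigenvalue and let $\V$ be given by \eqref{par}. The inequality $\Lambda(z)\ge1$ of Lemma~\ref{lem5} says that $\kappa(z)^2\ge\V$. In other words, for one choice of sign,
\begin{equation}\label{apol}
|z\pm m|\ge\V\,|z\mp m| .
\end{equation}
Squaring and dividing by $\V^2-1>0$, we see that \eqref{apol} is equivalent to
\[
|z|^2\mp2m\,\frac{\V^2+1}{\V^2-1}\,\Re z+m^2\le0,
\]
which becomes \eqref{disks} on completing the square.

Suppose now that $\n{V}_Y<C_0=\frac1{n(n+1)}$, and note that $C_0<\frac2{3n}$. Then
\[
1<\frac{(n+1)C_0}{\n{V}_Y}-n=\frac{1}{n\n{V}_Y}-n<\frac{1}{n\n{V}_Y}-\frac12 .
\]
So the parameter \eqref{DFSpar} lies between $1$ and the parameter \eqref{par}. Therefore \eqref{apol}, and with it \eqref{disks}, holds for \eqref{DFSpar} as well.
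\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $m=0$ we have $\Lambda\equiv\frac{3n}{2}\n{V}_Y<1$ on $\C$. Lemma~\ref{lem5} gives $\sigma_p(\D_V)=\varnothing$, and Lemma~\ref{lem4} gives $\sigma_e(\D_V)\subseteq\sigma(\D_V)\subseteq\R$.

It remains to show that every $\lambda\in\R$ is in $\sigma_e(\D_V)$. The matrix $\alpha_1$ has square $I$ and is not $-I$, since it anticommutes with $\alpha_0$. We can thus choose $\varphi\in C_0^\infty(\R^n;\C^N)$ with $\alpha_1\varphi=\varphi$ and $\n{\varphi}=1$. Put
\[
\varphi_k(x)=k^{-n/2}e^{i\lambda x_1}\varphi(x/k),\qquad k=1,2,\dots,
\]
so that $\n{\varphi_k}=1$. Define $q\in(2,\infty]$ by $\frac1q=\frac12-\frac1n$. By scaling and H\"older's inequality,
\[
\n{(\D_V-\lambda)\varphi_k}
\le\n{(\D_0-\lambda)\varphi_k}+\n{V}_{L^n}\n{\varphi_k}_{L^q}
=\frac{\n{\D_0\varphi}+\n{V}_{L^n}\n{\varphi}_{L^q}}{k},
\]
which tends to zero. The closed operator $\D_V-\lambda$ is therefore injective but not bounded below. By the closed graph theorem its range is not closed, so it is not Fredholm.
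\end{proof}

\end{document}
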